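\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\BM}{\mathrm{BM}}
\newcommand{\TTC}{\mathrm{TTC}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\EA}{\mathrm{EADAM}}
\newcommand{\qmin}{\underline{q}}

\begin{document}

\title{The disclosure required for credible school choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A school choice mechanism is credible if the designer cannot depart from it, to some student's benefit, without being detected. Sirguiado and Xie show that deferred acceptance is the only credible stable mechanism when the whole assignment is disclosed. We remove both the stability assumption and the full-disclosure assumption. An individually rational and non-wasteful mechanism that respects priorities in elementary contests is credible if and only if it is deferred acceptance and the disclosure satisfies an explicit condition. We also find the least disclosure under which any individually rational and non-wasteful mechanism is credible. With $n$ students and smallest quota $q\le n/2$, students must observe exactly $\lfloor (n-1)^2/4\rfloor-\binom q2$ assignments of others in total. Finally, for $n\geq4$ and every pattern of disclosure, we determine the credibility ranking of deferred acceptance, top trading cycles, efficiency-adjusted deferred acceptance, and the Boston mechanism.
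\end{abstract}

\maketitle

\section{Introduction}

A family that takes part in centralized school admissions sees its own offer and perhaps the offers of some other families. It does not see the reports from which these offers were computed. An official may therefore be able to give a seat to a favored applicant without anyone being able to prove it. Publishing assignments makes such conduct easier to detect, but it costs privacy. This paper asks how much must be published, and which mechanisms can then be trusted.

We use the model of \citet{SX}. Each student observes the assignments of a given set of students. A departure from the announced mechanism is a \emph{safe deviation} if it benefits somebody and every student can attribute what she sees to some reports of the others. A mechanism with no safe deviation is \emph{credible}. \citet{SX} prove that, under full observation, student-proposing deferred acceptance ($\DA$) is the only credible stable mechanism. They also prove that $\DA$ is always strictly more credible than the Boston mechanism ($\BM$). They rank $\DA$ strictly above top trading cycles ($\TTC$) and efficiency-adjusted deferred acceptance ($\EA$) under full observation, and strictly below them when students see only their own assignment. Between these extremes they give examples of incomparability under one observation structure.

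We prove three theorems, each covering all observation structures. Call a mechanism \emph{regular} if it is individually rational and non-wasteful.

The first theorem strengthens the uniqueness result of \citet{SX}. A \emph{contest} is a profile in which everybody lists at most one school and there is exactly one applicant too many. We show that a regular credible mechanism is determined by its outcomes in contests. Hence, if a regular mechanism rejects the lowest-priority applicant in every contest, credibility forces it to be $\DA$. Stability is thus a conclusion and no longer an assumption. We also give a necessary and sufficient condition for $\DA$ to be credible. At every school where a student could be rejected, she must observe all students ranked above her or all students ranked below her.

The second theorem drops every assumption about priorities. It gives the exact minimum number of observations under which some regular mechanism is credible, for every number of students and all quotas. When the smallest school is small relative to the market, the average student must observe about one quarter of all students. Serial dictatorship attains the minimum.

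The third theorem completes the ranking. The advantage of $\TTC$ and $\EA$ over $\DA$ disappears as soon as one student observes one other student. The advantage of $\DA$ holds exactly when every student misses at most one assignment. In all remaining cases $\DA$ is incomparable with both. With at least four students, we settle all other comparisons among the four mechanisms as well.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:main} states the theorems. Section~\ref{sec:ext} treats public lists and markets with one seat per school, and Section~\ref{sec:conclusion} concludes. Proofs are in Appendix~\ref{sec:proof}, and the examples they use are in Appendix~\ref{sec:example}.

\subsection{Related literature}

The closest work is \citet{SX}. From it we take the model, the use of single-school reports as explanations, and four of our six examples, one of them in modified form. Credibility was introduced for auctions by \citet{AL}. \citet{Moller} studies undetectable deviations in matching under full observation and shows that announcing $\DA$ amounts to committing to stability. The method of ranking mechanisms problem by problem is due to \citet{PS}.

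\citet{DHV} study students who see only their own assignment. They show that such students cannot tell $\DA$, $\TTC$, and $\EA$ apart. Our Lemma~\ref{lm:own} is their result, and we include a short proof. \citet{KM} characterize deferred acceptance through monotonicity axioms, whereas our characterization uses credibility.

Other papers measure the information needed for verification in different ways. \citet{GM} count the participants who must pool their information to expose a deviation. \citet{GT} study the communication needed to represent and verify a matching. \citet{HR} design feedback, such as cutoffs, that lets students check their assignments. We count disclosed assignments and minimize over mechanisms and disclosure patterns jointly. We know of no earlier bound for this problem. Our proof uses vertex deletion, as in proofs of the theorem of \citet{Mantel}, and the half-integral rounding of vertex covers \citep{NT}.

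\section{Model}\label{sec:model}

A \textbf{market} consists of a set $I$ of $n\ge3$ students, a finite set $S$ of schools, and, for each school $s$, a strict priority order $\succ_s$ on $I$ and a quota $q_s\ge1$. Let $\qmin=\min_s q_s$. Student $i$ has a strict preference $P_i$ on $S\cup\{\emptyset\}$, where $\emptyset$ means being unmatched. She \textbf{lists} the schools that she prefers to $\emptyset$. Her first choice is $\emptyset$ if she lists none. A \textbf{problem} is a market together with a profile $P=(P_i)_{i\in I}$.

A \textbf{matching} $\mu$ gives each student an assignment $\mu(i)\in S\cup\{\emptyset\}$, with at most $q_s$ students in the set $\mu(s)$ assigned to $s$. It is \textbf{individually rational} if nobody is assigned to a school that she does not list. It is \textbf{non-wasteful} if every school that a student prefers to her assignment is full. Student $i$ has \textbf{justified envy} if she prefers some school $s$ to $\mu(i)$ and $i\succ_s k$ for some $k\in\mu(s)$. A matching is \textbf{stable} if it is individually rational, non-wasteful, and free of justified envy. A matching \textbf{weakly dominates} another if every student weakly prefers it. It is \textbf{efficient} if no other matching weakly dominates it.

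In a fixed market, a \textbf{mechanism} $\varphi$ selects a matching $\varphi[P]$ for each profile $P$. It is \textbf{regular} if its outcomes are always individually rational and non-wasteful. All stable mechanisms and all efficient mechanisms are regular. We use the following facts about four mechanisms.
\begin{itemize}
\item $\DA$ selects the stable matching that weakly dominates all stable matchings \citep{GS}.
\item $\EA$, with all students consenting, is efficient and weakly dominates $\DA$ \citep{Kesten}.
\item In round $t$ of $\BM$, each unassigned student applies to her $t$-th listed school. Schools permanently admit applicants by priority while seats last \citep{AS}.
\item In each step of $\TTC$, every remaining student points to her best option among $\emptyset$ and the schools with seats left. Each such school points to its highest-priority remaining student. Students who point to $\emptyset$ leave unmatched, and students in cycles leave with a seat at the school they point to. $\TTC$ is efficient \citep{AS}.
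\end{itemize}

An \textbf{observation structure} $\Gamma$ specifies for each student $i$ a set $\Gamma(i)\subseteq I$ containing $i$. We say that $i$ \textbf{observes} the members of $\Gamma(i)$. The \textbf{size} of $\Gamma$ is $|\Gamma|=\sum_i(|\Gamma(i)|-1)$. Under \textbf{full observation}, $\Gamma(i)=I$ for all $i$. Under \textbf{own observation}, $\Gamma(i)=\{i\}$ for all $i$.

\begin{definition}[\citealp{SX}]
Fix $\varphi$, $\Gamma$, and $P$. Student $i$ can \textbf{explain} a matching $\mu$ if, for some $P'_{-i}$, the matching $\varphi[P_i,P'_{-i}]$ agrees with $\mu$ on $\Gamma(i)$. The matching is \textbf{explainable} if every student can explain it. It is a \textbf{safe deviation} if it is explainable and some student $i$ prefers $\mu(i)$ to $\varphi[P](i)$. The mechanism is \textbf{credible} under $\Gamma$ if it has no safe deviation at any profile.
\end{definition}

The outcome $\varphi[P]$ is always explainable. There is no safe deviation at $P$ exactly when $\varphi[P]$ weakly dominates every explainable matching. A mechanism that is credible under some $\Gamma$ is therefore credible under full observation.

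\begin{definition}[\citealp{SX}]
Fix $I$ and $\Gamma$, and let $\varphi$ and $\psi$ be defined in all markets with student set $I$. Then $\varphi$ is \textbf{more credible} than $\psi$ if $\psi$ has a safe deviation in every problem in which $\varphi$ has one.
\end{definition}

The comparison is \textbf{strict} if the converse fails. Two mechanisms are \textbf{equally credible} if each is more credible than the other, and \textbf{incomparable} if neither is.

\section{Main results}\label{sec:main}

We first ask which mechanisms can be credible in a given market. A \textbf{contest} is a profile in which every student lists at most one school, one school $s$ is listed by exactly $q_s+1$ students, and every other school $t$ is listed by at most $q_t$ students. In a contest, a regular mechanism rejects one applicant to $s$ and gives everybody else her first choice. It \textbf{respects priorities in contests} if the rejected applicant is always the one whom $\succ_s$ ranks last among the applicants to $s$. All stable mechanisms have this property, and so do $\BM$ and $\EA$.

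Call $\Gamma$ \textbf{one-sided} if, whenever at least $q_s$ students rank above $i$ at a school $s$, student $i$ observes all students above her at $s$ or all students below her at $s$.

\begin{thm}\label{thm:unique}
Fix any market and any observation structure $\Gamma$.
\begin{itemize}
\item[(i)] Two regular mechanisms that are credible under $\Gamma$ and agree in all contests agree at all profiles.
\item[(ii)] A regular mechanism that respects priorities in contests is credible under $\Gamma$ if and only if it is $\DA$ and $\Gamma$ is one-sided.
\end{itemize}
\end{thm}

Theorem~1(ii) of \citet{SX} is the special case of part~(ii) in which the mechanism is stable and observation is full.

The idea behind part~(i) is as follows. If a student can explain an entire matching, credibility lets her do so by supposing that everybody else listed only the school that they received. At such a profile she displaces at most one student. The displaced student's own explanation is a contest, so the contests determine who can be displaced.

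One-sidedness is needed for a simple reason. A student who observes neither a higher-priority nor a lower-priority student cannot tell which of the two took her seat. When $\Gamma$ is one-sided, the designer may still be able to hide an empty seat. She cannot hide justified envy, however, and without justified envy no student can do better than under $\DA$.

Part~(ii) needs both the condition on contests and non-wastefulness. A serial dictatorship whose order ignores the priorities is regular and credible under full observation. The mechanism that applies $\DA$ to truncated lists respects priorities in contests and is credible under full observation \citep[Proposition~1]{SX}, but it can waste seats.

One-sidedness is demanding, and one may hope that some other mechanism needs much less disclosure. The next theorem determines how far this hope goes. Define
\[
F(n,q)=\sum_{p=q+1}^{n}\min\{p-1,\,n-p\}=
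\begin{cases}
\big\lfloor (n-1)^2/4\big\rfloor-\binom q2 & \text{if } n\ge 2q,\\[2pt]
\binom{n-q}{2} & \text{if } q\le n\le 2q,\\[2pt]
0 & \text{if } n\le q.
\end{cases}
\]

\begin{thm}\label{thm:bound}
Fix any market.
\begin{itemize}
\item[(i)] If some regular mechanism is credible under $\Gamma$, then $|\Gamma|\ge F(n,\qmin)$.
\item[(ii)] Serial dictatorship, in any fixed order, is credible under an observation structure of size $F(n,\qmin)$.
\end{itemize}
\end{thm}

Part~(i) assumes nothing about priorities or incentives. With $10{,}000$ students and a school of $50$ seats, it requires about $2{,}500$ observations per student, whichever regular mechanism is used. It also shows that no regular mechanism is credible under own observation once $n\ge\qmin+2$. If all schools share one priority order, then $\DA$ is a serial dictatorship and needs the least disclosure of all regular mechanisms.

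The bound is easy to see for a school with one seat. In two-person contests for that seat, a student must either beat everybody she does not observe or lose to all of them. Otherwise the designer could exploit her confusion between two unobserved rivals. This divides the students into two groups. Of any two students in the same group, one must observe the other, which requires at least $\lfloor(n-1)^2/4\rfloor$ observations. With larger quotas, the rejected applicant may depend on the whole applicant pool in a way that follows no ranking. Most of the proof consists of showing that this freedom saves no observations.

When disclosure is too limited for credibility, mechanisms can still be ranked. \citet[Theorem~2]{SX} show that $\DA$ is strictly more credible than $\BM$ under every $\Gamma$. Our last theorem supplies the other five comparisons.

\begin{thm}\label{thm:rank}
Fix $I$ and any observation structure $\Gamma$.
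\begin{itemize}
\item[(i)] Under own observation, $\TTC$ and $\EA$ are equally credible, and both are strictly more credible than $\DA$ and $\BM$.
\item[(ii)] If $|\Gamma(i)|\ge n-1$ for all $i$, then $\DA$ is credible in every market and strictly more credible than $\TTC$ and $\EA$.
\item[(iii)] Under every other $\Gamma$, $\DA$ is incomparable with $\TTC$ and with $\EA$.
\item[(iv)] If $n\ge4$ and some student observes another, then $\TTC$, $\EA$, and $\BM$ are pairwise incomparable.
\end{itemize}
\end{thm}

The comparisons with $\DA$ in part~(i), and part~(ii) under full observation, are Theorem~3 of \citet{SX}. Part~(iii) shows that parts~(i) and~(ii) cover exactly the structures under which those rankings hold. The two rankings fail for different reasons. One observed assignment can reveal a priority violation under $\DA$ that the efficient mechanisms would be able to explain. Two unobserved assignments can conceal a mutually beneficial exchange under $\DA$, while the efficient mechanisms leave no such exchange to conceal.

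\section{Extensions}\label{sec:ext}

\subsection{Public lists}

A district may be unable to send different information to different families. Suppose that it publishes the assignments of a set $L$ of students, so that $\Gamma(i)=L\cup\{i\}$.

\begin{prop}\label{prop:public}
Some regular mechanism is credible with the public list $L$ if and only if $|L|\ge n-\qmin-1$.
\end{prop}

Thus, when $\qmin$ is small relative to $n$, a public list must contain nearly everybody. It then uses about four times as many observations as the best personalized disclosure.

\subsection{One seat per school}

The example that separates $\TTC$ from $\EA$ in one direction uses a school with several seats. This feature cannot be avoided.

\begin{prop}\label{prop:unit}
Restrict attention to markets in which all quotas equal one. Then $\TTC$ is more credible than $\EA$ under every $\Gamma$. The comparison is strict if and only if some student observes another.
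\end{prop}

\section{Conclusion}\label{sec:conclusion}

Among regular mechanisms that respect priorities in contests, only deferred acceptance can be credible, and it is credible exactly under one-sided observation. Giving up priorities does not remove the need for extensive disclosure: every regular mechanism requires at least $F(n,\qmin)$ observations, and this number is attained. These results concern the disclosure of individual assignments. Verifiable aggregate information, such as cutoffs and enrollment counts, lies outside the model. Theorem~\ref{thm:bound} gives a district that values privacy a reason to consider such information.

\appendix

\section{Omitted proofs}\label{sec:proof}

We write $A+i$ for $A\cup\{i\}$ and $A-i$ for $A\setminus\{i\}$. For a matching $\mu$, let $P^\mu_i$ list only $\mu(i)$, or nothing if $\mu(i)=\emptyset$. Unlisted schools are ranked in a fixed order. We use two consequences of regularity throughout.
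\begin{itemize}
\item Every explainable matching is individually rational, because each student observes herself.
\item If $\mu(i)$ is the first choice of $i$, then $\varphi[P_i,P^\mu_{-i}]=\mu$. Hence a student who receives her first choice can explain $\mu$ under every $\Gamma$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:unique}}

\begin{lm}\label{lm:simple}
Let $\varphi$ be regular and credible under full observation. If $\varphi[P_i,P'_{-i}]=\mu$ for some $P'_{-i}$, then $\varphi[P_i,P^\mu_{-i}]=\mu$.
\end{lm}

\begin{proof}
Every student can explain $\mu$ at $(P_i,P^\mu_{-i})$, so $\nu=\varphi[P_i,P^\mu_{-i}]$ weakly dominates $\mu$. Students other than $i$ have their first choices under $\mu$, so they keep them under $\nu$. By non-wastefulness at $(P_i,P'_{-i})$, these students fill every school that $i$ prefers to $\mu(i)$. Hence $\nu(i)=\mu(i)$.
\end{proof}

\begin{lm}\label{lm:DA}
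$\DA$ is credible under $\Gamma$ if and only if $\Gamma$ is one-sided.
\end{lm}

\begin{proof}
Let $\Gamma$ be one-sided and let $\mu$ be explainable at $P$. Suppose that $i$ has justified envy toward $k\in\mu(s)$. Let $\nu=\DA[P_i,P'_{-i}]$ agree with $\mu$ on $\Gamma(i)$. By stability, $\nu(s)$ consists of $q_s$ students above $i$ at $s$. Thus $k\in\mu(s)\setminus\nu(s)$, and by counting there is also some $j\in\nu(s)\setminus\mu(s)$. Neither $j$ nor $k$ is observed by $i$, although $j\succ_s i\succ_s k$. This contradicts one-sidedness, so $\mu$ has no justified envy.

It follows that $\DA[P]$ weakly dominates $\mu$, by a standard argument \citep{BS}. Indeed, suppose that some student $i$ is rejected by $s=\mu(i)$ in the deferred acceptance algorithm, and take the first such rejection. At that moment $s$ holds $q_s$ students above $i$, and one of them, say $k$, is not in $\mu(s)$. Since $k$ has not been rejected by $\mu(k)$, she prefers $s$ to $\mu(k)$. So $k$ has justified envy toward $i$, a contradiction. As $\mu$ is individually rational, the claim follows.

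Conversely, suppose that at least $q_s$ students rank above $i$ at $s$, and that $j\succ_s i\succ_s k$ with $j,k\notin\Gamma(i)$. Choose a set $K$ of $q_s-1$ students above $i$ that excludes $j$. Let the members of $K+i+k$ list only $s$, and let the others list nothing. Then $\DA$ admits $K+i$. Consider admitting $K+k$ instead, which benefits $k$. Everybody except $i$ receives her first choice. Student $i$ explains the matching by supposing that the other applicants were $K+j$. So it is a safe deviation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For part~(i), let $\varphi$ and $\psi$ be the two mechanisms. Both are credible under full observation, which we assume from now on. We claim that they agree at every profile $Q=(P_i,P^\mu_{-i})$. We use induction on the number of students other than $i$ whom $\mu$ matches.

Suppose first that both mechanisms assign every $k\ne i$ to $\mu(k)$. This includes the base case. By regularity, both give $i$ her best option among $\emptyset$ and the schools that the others do not fill. So they agree.

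Otherwise, by symmetry, $\nu=\varphi[Q]$ satisfies $\nu(k)\ne\mu(k)$ for some $k\ne i$. Then $\nu(k)=\emptyset$, and $s=\mu(k)$ is a school that is full under $\nu$. Apart from $i$, at most $q_s$ students list $s$, and $k$ is one of them. Hence $\nu(i)=s$, and all these students except $k$ are admitted. No other school receives $i$, so everybody other than $i$ and $k$ has her first choice under $\nu$.

We show that $\nu$ is explainable at $Q$ for $\psi$. Only $i$ and $k$ need to be checked, and Lemma~\ref{lm:simple} gives
\[
\varphi[P_i,P^\nu_{-i}]=\nu=\varphi[Q_k,P^\nu_{-k}].
\]
The matching $\nu$ matches fewer students other than $i$ than $\mu$ does, so the induction hypothesis gives $\psi[P_i,P^\nu_{-i}]=\nu$. The profile $(Q_k,P^\nu_{-k})$ is a contest, so $\psi[Q_k,P^\nu_{-k}]=\nu$.

By credibility, $\psi[Q]$ weakly dominates $\nu$. The students other than $i$ and $k$ therefore keep their first choices. They fill all schools that $i$ prefers to $s$, so $i$ stays at $s$. Then $s$ is full and $k$ stays unmatched. Thus $\psi[Q]=\nu$, which proves the claim.

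By the claim and Lemma~\ref{lm:simple}, the two mechanisms have the same explainable matchings at every $P$. So $\varphi[P]$ and $\psi[P]$ weakly dominate each other and are equal.

For part~(ii), let $\varphi$ be regular, respect priorities in contests, and be credible under $\Gamma$. Both $\varphi$ and $\DA$ are credible under full observation, the latter by Lemma~\ref{lm:DA}. They agree in contests, so part~(i) gives $\varphi=\DA$. Lemma~\ref{lm:DA} completes the proof in both directions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}

We reduce the lower bound to a statement about one school. Let $V$ be a finite set of students and let $q\ge1$. A \textbf{selection rule} $C$ chooses a $q$-element subset $C(A)$ of each $A\subseteq V$ with $|A|\ge q$. If $|B|=q$ and $i\notin B$, we say that $i$ \textbf{loses to} $B$ when $C(B+i)=B$. Every set of $q+1$ students has exactly one \textbf{loser}, that is, one member who loses to the rest. The rule is \textbf{compatible} with an observation structure $\Gamma$ on $V$ if:
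\begin{itemize}
\item[(C1)] Every $i\in A\setminus C(A)$ loses to $C(A)$.
\item[(C2)] If $i$ loses to $B'$, then she loses to every $q$-element set $B\subseteq V-i$ with $B\cap\Gamma(i)=B'\cap\Gamma(i)$.
\end{itemize}
Compatibility is preserved when $C$ and $\Gamma$ are restricted to a subset of $V$.

\begin{lm}\label{lm:reduce}
If a regular mechanism is credible under $\Gamma$, then for every school $s$ there is a selection rule on $I$ with $q=q_s$ that is compatible with $\Gamma$.
\end{lm}

\begin{proof}
Let $P^A$ be the profile in which the members of $A$ list only $s$ and the others list nothing. For $|A|\ge q$, put $C(A)=\varphi[P^A](s)$. By regularity, $C$ is a selection rule and all students outside $C(A)$ are unmatched at $P^A$.

Let $i\in A\setminus C(A)$, and let $B\subseteq I-i$ have $q$ elements and satisfy $B\cap\Gamma(i)=C(A)\cap\Gamma(i)$. At $P^{B+i}$, consider the matching that assigns $B$ to $s$ and leaves the others unmatched. Student $i$ explains it by $P^A$, and everybody else has her first choice. Credibility therefore forces $C(B+i)=B$. Taking $B=C(A)$ gives (C1), and taking $A=B'+i$ gives (C2).
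\end{proof}

Call two distinct students \textbf{strangers} if neither observes the other.

\begin{lm}\label{lm:triangle}
Let $C$ be compatible with $\Gamma$. If $i$ and $k$ both lose to $B$, and neither observes some student $j\in B$, then $i$ and $k$ are not strangers.
\end{lm}

\begin{proof}
If they were, (C2) would make $i$ lose to $B-j+k$ and $k$ lose to $B-j+i$. The set $B-j+i+k$ would then have two losers.
\end{proof}

The final count will use the following inequality for graphs.

\begin{lm}\label{lm:graph}
Let $\beta\ge1$, $\tau\ge0$, and $z\ge0$ be integers. Let $G$ be a graph with $\beta+\tau-1$ vertices, $e$ edges, and an independent set of size at least $\beta-z$. Suppose that nonnegative weights $d(v)$, with sum $D$, satisfy $d(v)+d(v')\ge\beta$ on every edge $vv'$. Then
\[
e-D\le\tau(\tau+1)+\binom z2 .
\]
\end{lm}

\begin{proof}
For $\lambda\in(0,\beta/2)$, call a vertex \emph{light} if $d(v)<\lambda$, \emph{heavy} if $d(v)>\beta-\lambda$, and \emph{medium} otherwise. Every neighbor of a light vertex is heavy. Let $k$ and $h$ be the numbers of heavy and medium vertices. If $\lambda$ is uniformly distributed, then the expectation of $\beta k+\beta h/2$ is $\sum_v\min\{d(v),\beta\}$. We can therefore fix $\lambda$ so that $\beta k+\beta h/2\le D$.

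Let $\ell=\beta+\tau-1-h\ge k$ be the number of vertices that are not medium. Let $x\ge\beta-z-\ell$ be the number of medium vertices in the independent set. At most $k(\beta+\tau-2)-\binom k2$ edges meet a heavy vertex. All other edges join two medium vertices, and there are at most $\binom h2-\binom x2$ of these. Hence
\begin{equation}\label{eq:split}
e-D\le\Big[k\tau-\binom k2\Big]+\Big[\frac{h(h-\beta-1)}2-\binom x2\Big].
\end{equation}

If $h\le\beta+1$, the second bracket is at most $0$. The first equals $\sum_{t=0}^{k-1}(\tau-t)$, which is at most $\binom{\tau+1}2$. This proves the lemma in this case.

Otherwise put $p=h-\beta\ge2$. Then $\ell+p=\tau-1$, and $h=\beta+p\le x+z+\tau$. For $t\in\{x,z\}$ we have
\[
\frac{t(p-1)}2-\binom t2=\frac{t(p-t)}2\le\frac{p^2}8 .
\]
Using \eqref{eq:split}, $k\le\ell$, and $p\le\tau$, we obtain
\[
e-D-\binom z2\le \ell\tau+\frac{\tau(p-1)}2+\frac{p^2}4\le\tau(\ell+p)\le\tau^2.\qedhere
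\]
\end{proof}

\begin{lm}\label{lm:count}
If a selection rule on a set $V$ of $n$ students is compatible with $\Gamma$, then $|\Gamma|\ge F(n,q)$.
\end{lm}

\begin{proof}
Fix $q$ and take a counterexample with $n$ minimal. Then $n\ge q+2$. Draw an arc from $i$ to each other student whom she observes, so that there are $|\Gamma|$ arcs. Let $\deg(i)$ be the number of arcs that leave or enter $i$.

For $0\le\alpha\le n-q$ and $w=n-q-\alpha$, define
\[
\Phi(\alpha)=qw+\binom w2+\binom\alpha2=\binom n2-\binom q2-\alpha(n-\alpha).
\]
In the sum defining $F$, bound the first $w$ terms by $p-1$ and the last $\alpha$ terms by $n-p$. This gives $F(n,q)\le\Phi(\alpha)$ for all such $\alpha$.

\smallskip
\emph{Step 1: a first count and a degree bound.}
Let $B=C(V)$. Choose $j\in B$ to maximize the number of students outside $B$ who do not observe $j$. Let $Y$ be the set of these students, and put
\[
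W=V\setminus(B\cup Y),\qquad \alpha=|Y|,\qquad w=|W|.
\]
Every member of $B$ is observed by at least $w$ students outside $B$. By (C1) and Lemma~\ref{lm:triangle}, no two members of $Y$ are strangers. Hence $|\Gamma|\ge qw+\binom\alpha2$.

If $n\le2q+1$, each of the $w$ integers $\alpha,\dots,n-q-1$ is at most $q$. Then $|\Gamma|\ge\binom{n-q}2=\Phi(n-q)\ge F(n,q)$, which is impossible. So $n\ge2q+2$.

Put $m=\lfloor(n-1)/2\rfloor$. Then $F(n,q)-F(n-1,q)=m$. Deleting a student $i$ and using minimality gives $|\Gamma|\ge\deg(i)+F(n-1,q)$. Thus, for all $i$ and $k$,
\begin{equation}\label{eq:deg}
\deg(i)\le m-1\qquad\text{and}\qquad\deg(i)+\deg(k)\le n-3 .
\end{equation}
In particular, any two students have a common stranger. Also, every student has at least $n-m\ge\max\{m+1,q+2\}$ strangers. Applied to $j$, this shows that $Y$ is nonempty. Applied to a member of $Y$, \eqref{eq:deg} gives $\alpha\le m$. Define
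\[
\tau=m-\alpha\ge0,\qquad\beta=n-m-q+1\ge1,
\]
so that $w=\beta+\tau-1$.

\smallskip
\emph{Step 2: among the strangers of any student $u$, there are at least $\beta$ students no two of whom are strangers.}
Let $M$ be the set of strangers of $u$. By Step~1, every member of $M$ has a stranger in $M$. Call a set $U\subseteq M$ \emph{blind} if each of its members fails to observe some other member. We first construct a blind set of size $q+1$.

Two strangers in $M$ form a blind set of size two. If $q\ge2$, there is also a blind set of size three. To see this, take strangers $v,v'\in M$. Here $m\ge2$, so $\deg(v)\le m-1<2(|M|-2)$. Hence some $x\in M\setminus\{v,v'\}$ is not joined to $v$ by arcs in both directions. If $x$ does not observe $v$, then $\{x,v,v'\}$ is blind. Otherwise $v$ does not observe $x$, and $\{v,x,x'\}$ is blind for any stranger $x'\in M$ of $x$.

A blind set $U$ with $|U|\le|M|-2$ can be enlarged by exactly two members. If $M\setminus U$ contains two strangers, add them. If it does not, every member of $M\setminus U$ has a stranger in $U$, and we add any two. Since $|M|\ge q+2$, we obtain a blind set $U$ of size $q+1$.

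Suppose that $u\notin C(M+u)$. By (C1) and (C2), $u$ loses to every $q$-element subset of $M$. Let $x$ be the loser of $U$, and let $x'\in U$ be a student whom $x$ does not observe. Since $x$ does not observe $u$ either, she loses to $U-x-x'+u$. But $u$ loses to $U-x'$, so $U-x'+u$ has two losers, a contradiction.

Thus $u\in C(M+u)$. The set $M\setminus C(M+u)$ has $|M|-q+1\ge\beta$ members. They all lose to $C(M+u)$ and do not observe $u$. By Lemma~\ref{lm:triangle}, no two of them are strangers.

\smallskip
\emph{Step 3: strangers in $W$ force arcs between $W$ and $Y$.}
For $v\in W$, let $d(v)$ be the number of members of $Y$ who are not strangers of $v$. We claim that $d(v)+d(v')\ge\beta$ whenever $v,v'\in W$ are strangers. Let $Y_0$ be the set of their common strangers in $Y$. It suffices to show that
\begin{equation}\label{eq:common}
|Y_0|\le m-1-w,
\end{equation}
because then $d(v)+d(v')\ge\alpha-|Y_0|\ge\beta$. If $Y_0$ is empty, \eqref{eq:common} follows from $w\le\deg(j)\le m-1$.

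Otherwise, let $a$ be the loser of $A=B-j+v+v'$, and take any $y\in Y_0$. Student $y$ loses to $B$ and observes none of $j$, $v$, and $v'$. If $a=v$, then (C2) makes $v$ lose to $B-j+y$ and $y$ lose to $B-j+v$, which is impossible. The same applies to $v'$. So $a\in B-j$.

Suppose that $a$ does not observe $y$. If some $x\in A-a$ were observed by neither $a$ nor $y$, then (C2) would make $a$ lose to $A-a-x+y$. It would also make $y$ lose to $A-x$, because $(A-x)\cap\Gamma(y)=B\cap\Gamma(y)$. The set $A-x+y$ would have two losers. Hence at least $q$ arcs lead from $a$ or $y$ into $A-a$. In addition, at least $w$ arcs enter $a$, and at least $\alpha-1$ arcs join $y$ to other members of $Y$. As $A\cap Y$ is empty,
\[
\deg(a)+\deg(y)\ge q+w+\alpha-1=n-1,
\]
contrary to \eqref{eq:deg}. So $a$ observes every member of $Y_0$. Then $w+|Y_0|\le\deg(a)\le m-1$, which is \eqref{eq:common}.

\smallskip
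\emph{Step 4: the final count.}
Apply Step~2 to a member of $Y$, and call the resulting set $Z$. No two members of $Y$ are strangers, so $Z\subseteq B\cup W$. Let $z=|Z\cap B|$, let $e$ be the number of pairs of strangers in $W$, and let $D=\sum_{v\in W}d(v)$. We have the following disjoint classes of arcs:
\begin{center}
\begin{tabular}{ll}
\toprule
Arcs & Lower bound on their number\\
\midrule
into $B$ from outside $B$ & $qw$\\
within $Y$ & $\binom\alpha2$\\[2pt]
within $W$ & $\binom w2-e$\\[2pt]
between $Y$ and $W$ & $D$\\
within $B$ & $\binom z2$\\
\bottomrule
\end{tabular}
\end{center}
By Step~3, Lemma~\ref{lm:graph} applies to the graph of strangers on $W$, with independent set $Z\cap W$. Hence
\[
|\Gamma|\ge\Phi(\alpha)+D-e+\binom z2\ge\Phi(\alpha)-\tau(\tau+1).
\]
Finally, $m\le n-q$ and $\Phi(\alpha)-\Phi(m)=\tau(n-2m+\tau)\ge\tau(\tau+1)$. So $|\Gamma|\ge\Phi(m)\ge F(n,q)$, a contradiction.
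\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Part~(i) follows from Lemmas~\ref{lm:reduce} and~\ref{lm:count}, applied to a school with the smallest quota.

For part~(ii), number the students in the order of the dictatorship. This mechanism is $\DA$ for the priorities in which all schools use that order. Let the first $\qmin$ students observe only themselves. Let each later student $p$ observe herself and the smaller of the sets $\{1,\dots,p-1\}$ and $\{p+1,\dots,n\}$. This structure has size $F(n,\qmin)$ and is one-sided for the common order. Lemma~\ref{lm:DA} gives credibility.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

Given $P_i$, call $x\in S\cup\{\emptyset\}$ \textbf{possible} for $i$ if two conditions hold. First, she weakly prefers $x$ to $\emptyset$. Second, some matching fills every school that she prefers to $x$ with students who rank above her at that school.

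\begin{lm}[\citealp{DHV}]\label{lm:own}
Let $\varphi\in\{\DA,\TTC,\EA\}$. Then $\varphi[P_i,P'_{-i}](i)=x$ for some $P'_{-i}$ if and only if $x$ is possible for $i$.
\end{lm}

\begin{proof}
Let $T$ be the set of schools that $i$ prefers to $x$. Suppose that $\varphi$ gives her $x$ at some profile. For $\DA$ and $\EA$, the $\DA$ outcome at that profile fills $T$ as required. For $\TTC$, each seat in $T$ is assigned in a cycle before $i$ leaves. In that cycle, the school points to a student who ranks above $i$. Giving the seat to that student produces the required matching.

Conversely, let $\nu$ fill $T$ as required, assign $i$ to $x$, and leave everybody else unmatched. At $(P_i,P^\nu_{-i})$ the matching $\nu$ is stable and efficient, so $\DA$ and $\EA$ select it. Under $\TTC$, a school $s\in T$ with seats left never points to $i$, because a member of $\nu(s)$ remains. No other student lists a school outside $T$. So $i$ is in no cycle until $T$ is full, and she then obtains $x$.
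\end{proof}

In particular, under these three mechanisms, every explainable matching gives a seat to any student who has top priority at a school that she lists.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
(i) By Lemma~\ref{lm:own}, the three mechanisms $\DA$, $\TTC$, and $\EA$ have the same set $E$ of explainable matchings at each profile. The outcomes of $\TTC$ and $\EA$ are efficient members of $E$. Hence each of them has no safe deviation if and only if some member of $E$ weakly dominates all the others. This makes them equally credible. If $\DA$ has no safe deviation, then its outcome is such a member, so both are more credible than $\DA$. Example~\ref{ex:1} gives strictness. The comparison with $\BM$ follows because $\DA$ is more credible than $\BM$ \citep[Theorem~2]{SX}.

(ii) Such a structure is one-sided in every market, so $\DA$ is credible by Lemma~\ref{lm:DA}. Examples~\ref{ex:2} and~\ref{ex:3} give safe deviations of $\TTC$ and $\EA$.

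(iii) Some student fails to observe two others. Label her $3$ and them $1$ and $2$. Example~\ref{ex:1} shows that $\DA$ is not more credible than $\TTC$ or $\EA$. Also, some student observes another. Relabel so that $3$ observes $1$. Examples~\ref{ex:2} and~\ref{ex:3} show that neither $\TTC$ nor $\EA$ is more credible than $\DA$.

(iv) By Example~\ref{ex:6}, $\BM$ is not more credible than $\TTC$ or $\EA$. Each of the remaining four comparisons requires only that one student observe another, and we label that pair as needed in each case. By Example~\ref{ex:3}, $\EA$ is not more credible than $\BM$ or $\TTC$. By Examples~\ref{ex:4} and~\ref{ex:5}, $\TTC$ is not more credible than $\BM$ or $\EA$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:ext}}

\begin{proof}[Proof of Proposition~\ref{prop:public}]
Suppose that a regular mechanism is credible. Take the rule from Lemma~\ref{lm:reduce} with $q=\qmin$ and restrict it to $I\setminus L$, where nobody observes anybody else. Lemma~\ref{lm:count} gives $F(n-|L|,\qmin)=0$, so $n-|L|\le\qmin+1$.

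Conversely, suppose that this inequality holds. Use a serial dictatorship in which the students outside $L$ choose first. Every student after the first $\qmin$ observes all later students, so Lemma~\ref{lm:DA} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unit}]
Let $\mu=\TTC[P]$ and fix a student $i$. We construct $P'_{-i}$ with $\EA[P_i,P'_{-i}]=\mu$. Let $K$ and $T$ be the students and schools in the cycles cleared before the step in which $i$ leaves. Then $|K|=|T|$, and $T$ contains every school that $i$ prefers to $\mu(i)$. For $k\in K$, let $s_k$ be the school that points to $k$ in her cycle. Let $P'_k$ list $\mu(k)$ and then, if it is different, $s_k$. Let every other student $l\ne i$ report $P^\mu_l$.

Only $i$ and the members of $k$'s cycle can list $s_k$, and $k$ has the highest priority among them. So $\DA$ gives each $k\in K$ a seat in $T$, and therefore so does $\EA$. Thus $K$ fills $T$, and $i$ receives nothing better than $\mu(i)$. Everybody else has her first choice under $\mu$. Hence $\mu$ weakly dominates $\EA[P_i,P'_{-i}]$, and efficiency makes the two equal.

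It follows that, under any $\Gamma$, every matching that is explainable for $\TTC$ is explainable for $\EA$. Suppose that $\EA$ has no safe deviation at $P$. Then $\EA[P]$ weakly dominates all these matchings, including $\TTC[P]$. By efficiency $\EA[P]=\TTC[P]$, so $\TTC$ has no safe deviation either. The statement about strictness follows from Example~\ref{ex:3} and Theorem~\ref{thm:rank}(i).
\end{proof}

\section{Omitted examples}\label{sec:example}

Students not named in an example list nothing and rank below all named students. They are unmatched in every explainable matching. We write matchings as $(\mu(1),\mu(2),\dots)$ and give lists and priorities from best to worst. Quotas equal one unless stated otherwise. We do not spell out explanations for students who receive their first choices.

Examples~\ref{ex:1}--\ref{ex:3} use the priorities
\[
\succ_a:\ 1,2,3\qquad\text{and}\qquad\succ_b:\ 2,3,1.
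\]
The problems in Examples~\ref{ex:1}, \ref{ex:2}, and~\ref{ex:6} come from \citet{SX}. Example~\ref{ex:3} modifies a problem in their Example~2.

\begin{example}\label{ex:1}
Let $P_1:b,a$; $P_2:a,b$; $P_3:b$. Then $\DA$ selects $(a,b,\emptyset)$, while $\TTC$ and $\EA$ select $(b,a,\emptyset)$.

For $\TTC$ and $\EA$, every explainable matching seats both $1$ and $2$ and is therefore one of these two. So neither mechanism has a safe deviation under any $\Gamma$.

If $3$ observes neither $1$ nor $2$, then $(b,a,\emptyset)$ is a safe deviation of $\DA$. Student $3$ explains it by the true profile.
\end{example}

\begin{example}\label{ex:2}
Let $P_1:b,a$; $P_2:a$; $P_3:b$. Then $\DA$ selects $(a,\emptyset,b)$ and $\TTC$ selects $(b,a,\emptyset)$.

The matching $(a,\emptyset,b)$ is a safe deviation of $\TTC$ under every $\Gamma$. Student $1$ explains it by supposing that $2$ listed nothing. Student $2$ supposes that $1$ listed only $a$.

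If $3$ observes $1$, then $\DA$ has no safe deviation. Only $1$ or $2$ can gain, and $1$ must be seated, so a safe deviation would assign $1$ to $b$. Student $3$ would then see that she has justified envy.
\end{example}

\begin{example}\label{ex:3}
Let $P_1:b$; $P_2:a,b$; $P_3:b$. Then $\DA$, $\BM$, and $\EA$ select $(\emptyset,a,b)$, while $\TTC$ selects $(b,a,\emptyset)$.

The matching $(b,a,\emptyset)$ is a safe deviation of $\EA$ under every $\Gamma$. Student $3$ explains it by the profile of Example~\ref{ex:1}.

If $3$ observes $1$, then neither $\DA$ nor $\BM$ has a safe deviation. Only $1$ can gain, by receiving $b$. Neither mechanism gives $b$ to $1$ when $3$ ranks it first.

If $1$ observes $2$, then $\TTC$ has no safe deviation. Only $3$ can gain, by receiving $b$. Since $2$ must be seated, the deviation would be $(\emptyset,a,b)$. Consider any run of $\TTC$ in which $1$ reports $P_1$. School $b$ points to $2$ until $2$ leaves, so $1$ cannot leave earlier than $2$. School $a$ points to $1$ while $1$ is present. Hence any cycle that gives $a$ to $2$ also gives $b$ to $1$, and $1$ cannot explain the deviation.
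\end{example}

The next two examples use the profile $P_1:b,a$; $P_2:a$; $P_3:b$; $P_4:c$. In both, student $1$ has top priority at $a$.

\begin{example}\label{ex:4}
Let $\succ_b:2,4,1,3$, and let $3$ have top priority at $c$. Both $\TTC$ and $\BM$ select $(b,a,\emptyset,c)$.

The matching $(a,\emptyset,b,c)$ is a safe deviation of $\TTC$ under every $\Gamma$. Student $1$ supposes that $2$ listed nothing, and student $2$ supposes that $1$ listed only $a$. In both cases $2$ leaves unmatched, after which $3$ and $4$ form a cycle.

If $1$ observes $3$, then $\BM$ has no safe deviation. Only $3$ can gain, by receiving $b$, and $\BM$ never gives $b$ to $3$ when $1$ ranks it first.
\end{example}

\begin{example}\label{ex:5}
Let $\succ_b:4,3,1,2$; $\succ_c:2,4,1,3$; and $q_c=n$. Then $\TTC$ selects $(b,a,\emptyset,c)$. The $\DA$ outcome $(a,\emptyset,b,c)$ is efficient, so $\EA$ also selects it.

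The matching $(a,\emptyset,b,c)$ is a safe deviation of $\TTC$ under every $\Gamma$. Student $1$ again supposes that $2$ listed nothing, and student $2$ supposes that $1$ listed only $a$. In both cases $2$ leaves unmatched, then $4$ takes $c$, and then $3$ takes $b$.

If $3$ observes $4$, then $\EA$ has no safe deviation. Only $1$ or $2$ can gain, and $1$ must be seated. So a safe deviation would assign $1$ to $b$, leave $3$ unmatched, and assign $4$ to $c$ or $\emptyset$. Let $P'$, with $P'_3=P_3$, be an explanation for student $3$. She is unmatched under $\EA[P']$ and hence under $\DA[P']$. Stability then forces $\DA[P'](4)=b$. Since $\EA$ weakly dominates $\DA$, student $4$ prefers $c$ or $\emptyset$ to $b$ under $P'_4$. But $c$ has a free seat, which contradicts the stability of $\DA[P']$.
\end{example}

\begin{example}\label{ex:6}
Let both $a$ and $b$ have priority order $1,2,3$. Let $P_1:a,b$; $P_2:a,b$; $P_3:b,a$. Then $\BM$ selects $(a,\emptyset,b)$.

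The matching $(a,b,\emptyset)$ is a safe deviation of $\BM$ under every $\Gamma$. Student $2$ supposes that $3$ listed nothing, and student $3$ supposes that $2$ listed only $b$.

Only $a$ is possible for $1$, and only $a$ and $b$ are possible for $2$. By Lemma~\ref{lm:own}, $(a,b,\emptyset)$ is the only explainable matching for $\TTC$ and for $\EA$. So neither has a safe deviation under any $\Gamma$.
\end{example}

\end{document}
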